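\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Tree Packings for Undirected Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial space algorithm that decides Hamiltonicity of an undirected $n$-vertex graph, supplied with a partition of its vertices into $k$ cliques, in time $2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}$. Bj\"orklund's $O^*(1.657^n)$ bound was recently improved to $2^{O(n\log\log n/\sqrt{\log n})}$. Our result puts $k$ in the place of $n$. To our knowledge it is the first bound that is subexponential in $k$. It gives no further gain when $k=\Theta(n)$.

With no partition supplied, we obtain the same dependence on the cluster vertex deletion number in all graphs, and on the independence number in perfect graphs and in claw-free graphs.

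The main new ingredient is that a Hamiltonian graph always has a Hamiltonian cycle with at most $8(k-1)$ edges between the cliques. We prove this with spanning tree packings and a determinant in characteristic two.
\end{abstract}

\section{Introduction}
The \textsc{Hamiltonicity} problem asks whether an undirected graph $G=(V,E)$ on $n$ vertices has a cycle through all of its vertices. Bj\"orklund \cite{Bjo} solved it by a Monte Carlo algorithm in $O^*(1.657^n)$ time and polynomial space, and in $O^*(2^{n-i})$ time when an independent set of size $i$ is given. After the refutation of the Exponential Time Hypothesis \cite{Ant,OAI}, the problem was shown to be solvable in time $2^{o(n)}$ \cite{ALSX,KKN,Gas}.

These algorithms pay for every vertex. We show that it suffices to pay once for a whole clique, however large it is and however it is joined to the rest of the graph.

\begin{thm}\label{thm:main}
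There is a deterministic algorithm that, given an undirected graph on $n$ vertices and a partition of its vertices into $k$ cliques, decides whether the graph is Hamiltonian in time
\[
2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}
\]
and polynomial space.
\end{thm}

Single vertices are cliques, so the theorem applies to every graph with $k=n$ and contains the main theorem of \cite{Bjo}. It also extends the independent set bound. The \emph{cluster vertex deletion number} is the least number of vertices whose removal leaves a disjoint union of cliques. It is at most $n-i$ and can be arbitrarily much smaller.

\begin{thm}\label{thm:cvd}
Hamiltonicity of a graph with cluster vertex deletion number $s$ can be decided deterministically in time $2^{O(s\log\log s/\sqrt{\log s})}+n^{O(1)}$.
\end{thm}

\begin{thm}\label{thm:alpha}
Hamiltonicity of a perfect or claw-free graph with independence number $\alpha$ can be decided deterministically in time $2^{O(\alpha\log\log \alpha/\sqrt{\log \alpha})}+n^{O(1)}$.
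\end{thm}

All three rest on a structural fact, which is tight up to the constant.

\begin{thm}\label{thm:lin}
If the vertices of a Hamiltonian graph are partitioned into $k$ cliques, then some Hamiltonian cycle has at most $8(k-1)$ edges between different cliques.
\end{thm}

We fall short of two stronger statements. First, we do not lower the exponent as a function of $n$ alone. On cubic or bipartite graphs we have $k=\Theta(n)$, and Theorem~\ref{thm:main} only matches the bound of \cite{Gas}. Second, one would like Theorem~\ref{thm:alpha} for all graphs. We leave this open.

\subsection{Previous Work}
The $O^*(2^n)$ bound of Bellman \cite{Bel} and Held and Karp \cite{HK} stood until \cite{Bjo} for undirected graphs, and until the work of Koana and Kumabe \cite{KK} for directed graphs. Ajaykrishnan, Lokshtanov, Saurabh and Xue \cite{ALSX} gave a randomized algorithm with exponent $n/\log^{1/2-\delta}n$ for every $\delta>0$. Koana, Kumabe and Nederlof \cite{KKN} gave a deterministic one with exponent $O(n(\log\log n)^2/\sqrt{\log n})$. Gaspers \cite{Gas} reached $O(n\log\log n/\sqrt{\log n})$ with one-sided error. These algorithms first reduce to a list of sparse subgraphs, called containers, and then apply the new satisfiability algorithms.

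Lampis, Makino, Mitsou and Uno \cite{LMMU} proved that Hamiltonian path is fixed-parameter tractable in the size of a given clique cover. Chaplick et al.\ \cite{CFGKZ} studied kernels for this parameter. The usual tool, going back to Ito and Kadoshita \cite{IK}, is that two edges per pair of cliques suffice. This bounds the number of edges between cliques by $O(k^2)$, which is too many for our purpose. Fixed-parameter algorithms are also known for the cluster vertex deletion number \cite{DK} and for the independence number \cite{FGSS}. We know of no subexponential bound in any of these three parameters.

\subsection{Our Approach}
A Hamiltonian cycle can be rebuilt from its edges between cliques, so we search for those edges only. If each clique behaved like a single node, a minimal connected Eulerian subgraph would have $O(k)$ edges. The difficulty is that a vertex carrying two such edges is not joined to the rest of its clique. Deleting edges therefore destroys some connections and creates others. We show that, among many edges, some can be deleted safely. One spanning tree repairs the parities, as in the work of Jaeger \cite{Jae} and Catlin \cite{Cat}. A second tree, through the multilinearity of a determinant, tells us which deletions keep the cycle connected.

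This needs the graph to be undirected. Consider a directed path of $t$ cliques of size $t$, and $t$ further vertices leading from its last clique back to its first. Here $k=2t$, and every Hamiltonian cycle has more than $t^2$ arcs between cliques.

A linear number of edges is not yet enough. The container arguments of \cite{ALSX,KKN} need the solution to live on a known set of nearly linear size, and ours may lie anywhere in the graph. A second use of the deletion lemma gives a known set of $O(k\log^2k)$ vertices that meets almost every edge of some solution. Colour coding \cite{AYZ} handles the other vertices. We then adapt the containers of \cite{ALSX,KKN} and finish with Gaspers' algorithm for sums of products.

\subsection{Organization}
Section~\ref{sec:prel} proves the deletion lemma and Theorem~\ref{thm:lin}, and solves the sparse instances. Section~\ref{sec:red} reduces to sparse instances and proves the time bound of Theorem~\ref{thm:main}. Section~\ref{sec:space} bounds the space. Section~\ref{sec:classes} proves Theorems~\ref{thm:cvd} and~\ref{thm:alpha}.

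\section{Preliminaries}\label{sec:prel}
Graphs are simple unless called multigraphs, and logarithms are binary. Let $\cQ$ be the given partition into $k$ nonempty cliques. We assume $n\ge3$ and $k\ge2$, since the other cases are trivial. An edge is \emph{inner} if its ends lie in the same clique, and \emph{crossing} otherwise. A cycle is \emph{full} if, for every clique, it contains an edge of that clique or all of its vertices.

For any partition $\cP$ of $V$ and any $F\subseteq E$, let $F/\cP$ be the multigraph whose nodes are the parts and whose edges are those of $F$. An edge inside a part becomes a loop. The \emph{rank} of a multigraph is the largest number of edges of a forest in it.

\begin{definition}
Let $M\subseteq E$ have maximum degree at most two. A vertex is \emph{passed} if its degree in $M$ is two. The multigraph $\Gamma_\cP(M)$ arises from $(V,M)$ by identifying, in each part $X\in\cP$, all vertices that are not passed into one node $q(X)$. This node is absent if all of $X$ is passed.

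We call $M$ a \emph{$\cP$-skeleton} if $\Gamma_\cP(M)$ is connected and every part contains an even number of edge ends of $M$. A \emph{skeleton} is a $\cQ$-skeleton of crossing edges.
\end{definition}

The parity condition says that all degrees of $\Gamma_\cP(M)$ are even. Deleting edges from $M$, or merging parts of $\cP$, can identify nodes but never splits one. In particular a $\cP$-skeleton is also a skeleton for every coarser partition.

\begin{lem}\label{lem:skel}
\begin{enumerate}
\item[I] Every full cycle extends to a Hamiltonian cycle with the same crossing edges.
\item[II] The crossing edges of a Hamiltonian cycle form a skeleton.
\item[III] Every skeleton $M$ is the set of crossing edges of a full cycle whose vertices are the ends of $M$ and in which no two inner edges are consecutive.
\end{enumerate}
\end{lem}
\begin{proof}
I. Insert the missing vertices of each clique into one of its edges on the cycle.

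II. The ends of an inner edge of the cycle are not passed, so they belong to the same node. Hence $\Gamma_\cQ(M)$ is connected. The cycle enters and leaves each clique equally often.

III. The multigraph $\Gamma_\cQ(M)$ has at least two nodes and no loops. Take an Euler tour of it. At each visit to a node $q(Q)$, the arriving and departing edges end in different vertices of $Q$, because neither vertex is passed. Join these two vertices by an inner edge. This gives a cycle that visits each end of $M$ once. A clique with a node $q(Q)$ receives an inner edge. Any other clique consists of passed vertices, all of which are on the cycle.
\end{proof}

\subsection{Packing Spanning Trees}
A set $C$ of nodes of a multigraph is \emph{$t$-packed} if the edges with both ends in $C$ contain $t$ edge-disjoint spanning trees of $C$. A single node is $t$-packed. Identifying nodes maps $t$-packed sets to $t$-packed sets.

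We use three classical facts. A multigraph is a union of $t$ forests if and only if every nonempty node set $C$ spans at most $t(|C|-1)$ edges \cite{NW}. The unions of $t$ forests are the independent sets of a matroid, and independence can be tested in polynomial time. Finally, the intersection of the independence polytopes of two matroids is the convex hull of their common independent sets \cite{Edm}.

\begin{lem}\label{lem:pack}
\begin{enumerate}
\item[I] If $N$ is a union of $t$ forests and $N+e$ is not, then both ends of $e$ lie in a set that is $t$-packed in $N$. Hence a multigraph that is not a union of $t$ forests has a loop or a $t$-packed set of at least two nodes.
\item[II] The union of two intersecting $t$-packed sets is $t$-packed.
\item[III] Let $U$ be a disjoint union of $2t$ spanning trees of $C$, partitioned into blocks of at most two edges. Then $U$ contains $t$ disjoint spanning trees that together use at most one edge of each block.
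\end{enumerate}
\end{lem}
\begin{proof}
I. Some set $C$ spans more than $t(|C|-1)$ edges of $N+e$. It must contain both ends of $e$ and span exactly $t(|C|-1)$ edges of $N$. So each of the $t$ forests restricts to a spanning tree of $C$. For the second claim, add edges one at a time.

II. Pair the trees of $C_1$ with those of $C_2$. From each tree of $C_2$ drop the edges with both ends in $C_1$. What remains connects every node of $C_2$ to $C_1$. The pairs thus give $t$ edge-disjoint connected spanning subgraphs of $C_1\cup C_2$.

III. The vector that is $1/2$ on all of $U$ is the average of two unions of $t$ spanning trees. It also lies in the polytope of the partition matroid of the blocks. So it is a convex combination of common independent sets. Their average size is $t(|C|-1)$, which is the largest possible, so each of them consists of $t$ spanning trees.
\end{proof}

\subsection{Deleting Edges in Characteristic Two}
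The next lemma does not require the parts to be cliques. We will use it for two different partitions.

\begin{lem}\label{lem:del}
Let $M$ be a $\cP$-skeleton, let $F\subseteq M$, and let $r$ be the rank of $F/\cP$. If $|F|>8r$, then $M\setminus Z$ is a $\cP$-skeleton for some nonempty $Z\subseteq F$.
\end{lem}
\begin{proof}
Suppose some $e\in F$ has both ends in one part $X$. After its deletion both ends belong to $q(X)$, so $Z=\{e\}$ preserves connectivity and parity. We may therefore assume that $F/\cP$ has no loop.

Since $|F|>8r$, it is not a union of eight forests. By Lemma~\ref{lem:pack}.I there are a set $C$ of at least two parts and a disjoint union $U\subseteq F$ of eight spanning trees of $C$. Fix an Euler tour of $\Gamma_\cP(M)$. List the edges of $U$ in their order along the tour as $e_1,\dots,e_m$, with indices modulo the even number $m=8(|C|-1)$. Say that the tour traverses $e_j$ from part $a_j$ to part $b_j$.

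Apply Lemma~\ref{lem:pack}.III with the blocks $\{e_{2i-1},e_{2i}\}$. Apply it again to the four resulting trees with the blocks $\{e_{2i},e_{2i+1}\}$. We obtain disjoint spanning trees $T_1,T_2\subseteq U$ of $C$ whose union contains no two consecutive edges of the list.

We will choose $Z$ with $U\setminus(T_1\cup T_2)\subseteq Z\subseteq U$, so $Z$ is nonempty. The ends of a deleted edge are not passed. Hence deleting $Z$ breaks the tour into walks of $\Gamma_\cP(M\setminus Z)$, possibly of length zero, each running from $q(b_j)$ to $q(a_{j'})$ for two successive deleted edges $e_j,e_{j'}$. Every node lies on one of these walks. For connectivity it is therefore enough that the walks connect all the nodes $q(X)$, $X\in C$.

Let $e_j\in T_1$. Both $e_{j-1}$ and $e_{j+1}$ are deleted. If we delete $e_j$ as well, there are walks from $q(b_{j-1})$ to $q(a_j)$ and from $q(b_j)$ to $q(a_{j+1})$. If we keep it, there is a walk from $q(b_{j-1})$ to $q(a_{j+1})$. Write $u_X$ for the unit vectors of $GF(2)^C$. Then
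\begin{equation}\label{eq:three}
u_{a_j}+u_{b_j}=(u_{b_{j-1}}+u_{a_j})+(u_{b_j}+u_{a_{j+1}})+(u_{b_{j-1}}+u_{a_{j+1}}).
\end{equation}
As $e_j$ ranges over the tree $T_1$, the left sides form a basis of the space of even weight vectors. Their determinant in that space is nonzero. Expand it by multilinearity using \eqref{eq:three}. Some term is nonzero, so we can select one of the three summands for each $e_j\in T_1$ in such a way that the selected vectors again form a basis.

The selected pairs of parts then form a spanning tree of $C$. Keep $e_j$ if the third summand was selected, and delete it otherwise. Now every selected pair is joined by a walk, whatever we do with $T_2$.

It remains to restore parity. An even number of parts of $C$ contain an odd number of ends of the edges deleted so far. The tree $T_2$ has a subset whose odd degree nodes are exactly these parts. Delete that subset too.
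\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
By Lemma~\ref{lem:skel}.II a skeleton exists. Take a smallest one, $M$. Lemma~\ref{lem:del} with $\cP=\cQ$ and $F=M$ gives $|M|\le 8(k-1)$. Now apply Lemma~\ref{lem:skel}.III and Lemma~\ref{lem:skel}.I.
\end{proof}

\subsection{Full Cycles in Sparse Graphs}
A \emph{Ring CSP} consists of variables with finite domains and of constraints. Each constraint is a function of some of the variables with values in a commutative ring. The \emph{partition function} is the sum, over all assignments, of the product of the constraints. The \emph{width} of a constraint is the sum of the logarithms of the domain sizes of its variables. The following result, which builds on \cite{Ant}, is our only source of subexponential time.

\begin{thm}[{Gaspers \cite[Theorem 27]{Gas}}]\label{thm:gas}
If the constraint widths of a Ring CSP are at most $B$ and sum to $L$, then its partition function can be computed deterministically with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations in polynomial space. A ring operation, or a call to an oracle for a constraint, counts as one operation.
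\end{thm}

We use it to find full cycles. The cancellation below is the determinant--permanent formula of Goulden and Jackson \cite{GJ}. Encoding the edges between groups of vertices by their subsets follows \cite{KKN}.

\begin{lem}\label{lem:sparse}
Let $k\ge3$, and let $A$ be a set of at most $k\log^{O(1)}k$ arcs, each an oriented edge of $G$. There is a deterministic algorithm, running in time $2^{O(k\log\log k/\sqrt{\log k})}$, that accepts if $A$ contains a full directed cycle with at most $20k$ arcs, and rejects if $A$ contains no full directed cycle.
\end{lem}
\begin{proof}
Reject if some clique contains no end of an arc. Order the ends of the arcs so that each clique is an interval. Cut this order into intervals $V_1,\dots,V_K$, called groups, of at most $g=\lceil k^{4/5}\rceil$ vertices each, where $K\le k^{1/5}\log^{O(1)}k$. Fewer than $K$ cliques meet more than one group; call them \emph{split}. Let $A_{ij}$ be the set of arcs from $V_i$ to $V_j$.

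We try all choices of the following data:
\begin{itemize}
\item a root vertex;
\item for each split clique, either an arc inside it that must be used, or the requirement that all of its vertices be covered;
\item numbers $m_{ij}\le|A_{ij}|$ for $i\ne j$, with total at most $20k$, and with $\sum_j m_{ij}\le g$ and $\sum_j m_{ji}\le g$ for every $i$.
\end{itemize}
We discard a choice that requires covering a vertex outside the groups. A \emph{configuration} is a union of vertex-disjoint directed cycles in $A$ that covers the root, meets the chosen requirements, and has $m_{ij}$ arcs in $A_{ij}$ for $i\neq j$. For each unsplit clique it must also contain an arc of the clique or all of its vertices.

We count the configurations that consist of one cycle, and accept if some count is positive. Such a cycle meets all $k\geq 3$ cliques and is full. Conversely, a full cycle with at most $20k$ arcs is a configuration for some choice.

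A \emph{marking} of a configuration is a set of its cycles that avoid the root. Give it the sign $(-1)^{c}$, where $c$ is the number of marked cycles. The signs of all markings sum to $1$ if the configuration is a single cycle, and to $0$ otherwise. So we need the signed count of marked configurations. We split this count according to the numbers $m'_{ij}$ of marked arcs in $A_{ij}$, now including $i=j$.

The marked arcs form a permutation of $\sum m'_{ij}$ vertices. Therefore $c\equiv\sum m'_{ij}+I\pmod 2$, where $I$ is the number of pairs of marked arcs $uv,u'v'$ with $u<u'$ and $v>v'$. We account for these pairs in three classes.
\begin{itemize}
\item If the tails lie in one group, charge the pair to that group.
\item Otherwise, if the heads lie in one group, charge the pair to that group.
\item The remaining pairs number $\sum_{i<i',\,j>j'}m'_{ij}m'_{i'j'}$, which is known.
\end{itemize}

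For $i\neq j$, introduce a variable whose values are the sets of $m_{ij}$ arcs of $A_{ij}$ with $m'_{ij}$ of them marked. The constraint of group $i$ reads the variables for the arcs entering and leaving $V_i$. It sums over the sets of arcs in $A_{ii}$ with $m'_{ii}$ of them marked, subject to these conditions:
\begin{itemize}
\item every vertex of $V_i$ has either no arc, or exactly one entering and one leaving arc, which are both marked or both unmarked;
\item the root, if it lies in $V_i$, has two unmarked arcs;
\item required vertices in $V_i$ are covered, and required arcs with tail in $V_i$ are used;
\item each unsplit clique meeting $V_i$ has a chosen arc or is entirely covered.
\end{itemize}
Each term is $-1$ raised to the number of pairs charged to the group. Up to a known sign, the partition function is the signed count for the given $m'_{ij}$.

With $m=\sum m_{ij}\le20k$, the product of the domain sizes is at most $\binom{|A|}{m}2^m=2^{O(k\log\log k)}$. We may encode the values by bit strings, which adds at most one bit per variable. Each variable occurs in two constraints. Hence $L=O(k\log\log k)$ and $B=O(k^{4/5}\log k)$. Either $L\le k^{9/10}$ or $\log(L/B)=\Omega(\log k)$. In both cases Theorem~\ref{thm:gas} uses $2^{O(k\log\log k/\sqrt{\log k})}$ operations.

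A constraint is evaluated by enumeration in time $2^{O(k^{4/5}\log k)}$. The number of choices, including those of the $m'_{ij}$, is $k^{O(K^2)}=2^{O(\sqrt k)}$. The final counts lie between $0$ and $2^{|A|}$, so we can compute modulo $2^{|A|+1}$.
\end{proof}

\section{The Reduction}\label{sec:red}
We now reduce \textsc{Hamiltonicity} to $2^{O(k/\log k)}$ instances of Lemma~\ref{lem:sparse}. Put
\[
\ell=\lceil k/\log^2k\rceil,\qquad c=\lceil\log^2k\rceil+2.
\]

\subsection{Warm-up: Removing the Dependence on $n$}
The first step is a marking argument of the kind used in kernels for this parameter \cite{LMMU,CFGKZ}.

\begin{lem}\label{lem:kernel}
In polynomial time we can find a set $E'$ of $O(k^4)$ crossing edges such that, if $G$ is Hamiltonian, then $E'$ contains a skeleton with fewer than $8k$ edges.
\end{lem}
\begin{proof}
For each pair of cliques, grow a matching between them until it is maximal or has $16k$ edges. If it has $16k$ edges, put them in $E'$. Otherwise, for every matched vertex, put in $E'$ its edges to the other clique, taking only $16k$ of them if there are more.

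By Theorem~\ref{thm:lin} there is a skeleton with fewer than $8k$ edges. Choose such a skeleton $M$ with as few edges outside $E'$ as possible. It touches fewer than $16k$ vertices. Suppose $uv\in M\setminus E'$.

If the matching between the two cliques has $16k$ edges, one of them is untouched by $M$, and we put it in the place of $uv$. Otherwise one end of $uv$, say $u$, is matched. Since $uv\notin E'$, the vertex $u$ has $16k$ edges of $E'$ to the clique of $v$. One of them ends in an untouched vertex $v'$, and we replace $uv$ by $uv'$.

In both cases an end that is moved goes to the node $q$ of its clique, and the vertex it leaves now belongs to that same node. So the new multigraph arises from $\Gamma_\cQ(M)$ by identifying nodes. The parities are unchanged. We get a skeleton with fewer edges outside $E'$, a contradiction.
\end{proof}

Let $G'$ be the graph on the ends of $E'$ that consists of $E'$ and the inner edges between these vertices. Fullness will always refer to the original cliques. If $k$ is bounded by a constant, we test all subsets of $E'$. From now on $k$ is sufficiently large.

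\subsection{A Small Set Meeting the Crossing Edges}
Let $N\subseteq E'$ be an inclusion-maximal matching such that $N/\cQ$ is a union of $c$ forests. It can be found greedily in polynomial time. Let $S_1$ be the set of its ends, so $|S_1|\le2ck$.

\begin{lem}\label{lem:hub}
If $G$ is Hamiltonian, then $E'$ contains a skeleton with at most $10k$ edges, of which at most $128\ell$ have no end in $S_1$.
\end{lem}
\begin{proof}
Take $M$ from Lemma~\ref{lem:kernel}. Let $F\subseteq M$ be its edges with no end in $S_1$. Let $N^\circ\subseteq N$ be the edges that share no vertex with $M$. Since $N$ is a matching, $|N\setminus N^\circ|<16k$.

Start with $\cP=\cQ$. As long as $N^\circ/\cP$ has a $2$-packed set of at least two nodes, merge these parts. Throughout, the cliques in any one part form a $2$-packed set of $N^\circ/\cQ$, because the trees between the merged parts combine with the trees inside them. At the end, the non-loop edges of $N^\circ/\cP$ form a union of two forests, by Lemma~\ref{lem:pack}.I.

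We bound the rank of $F/\cP$. For $e\in F$ the set $N+e$ is a matching. By the maximality of $N$ and Lemma~\ref{lem:pack}.I, the ends of $e$ lie in a $c$-packed set of $N/\cQ$, and hence in one of $N/\cP$. By Lemma~\ref{lem:pack}.II there are disjoint $c$-packed sets $B_1,\dots,B_t$ of $N/\cP$ such that every edge of $F$ lies within one of them. Put $r=\sum_i(|B_i|-1)$. Then $F/\cP$ has rank at most $r$.

The sets $B_i$ span at least $cr$ non-loop edges of $N$, and at most $2r$ of these are in $N^\circ$. So $(c-2)r<16k$, which gives $r\le16\ell$.

The set $M$ is a $\cP$-skeleton. Repeated use of Lemma~\ref{lem:del} gives a $\cP$-skeleton $M'\subseteq M$ with $|M'\cap F|\le8r\le128\ell$.

We turn $M'$ back into a skeleton. Each part of $\cP$ that contains several cliques has two disjoint spanning trees in $N^\circ$. Add the first tree to $M'$. The part still contains an even number of edge ends. So we can add a subset of the second tree that makes this number even in each of its cliques.

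Fewer than $2k$ edges are added in all. They form a matching that shares no vertex with $M$, so the passed vertices remain those of $M'$. Within each such part, all nodes $q(Q)$ exist and are connected by the first tree. Since $\Gamma_\cP(M')$ is connected, the new edge set is a skeleton. All added edges have their ends in $S_1$.
\end{proof}

Number the vertices of $G'$ by $1,2,\dots$. Consider a vertex set $S$ and a prime $p$, and let the \emph{colour} of a vertex be its number modulo $p$. A \emph{link} is a directed path of $G'$ with two distinct ends in $S$ and at most two internal vertices, none of which is in $S$. A directed cycle of $G'$ is \emph{admissible} for $(S,p)$ if
\begin{itemize}
\item it is full and has at most $20k$ vertices,
\item it is a concatenation of links, and
\item its vertices outside $S$ have distinct colours.
\end{itemize}
A full cycle has at least $k$ vertices, so an admissible cycle has at least $k/3\geq\ell$ links.

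\begin{lem}\label{lem:adm}
If $G$ is Hamiltonian, there are a set $S_0$ of at most $129\ell$ vertices of $G'$ and a prime $p\le k\log^4k$ such that some cycle is admissible for $(S_1\cup S_0,p)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:skel}.III to the skeleton of Lemma~\ref{lem:hub}. We obtain a full cycle $H$ of $G'$ with at most $20k$ vertices. Put in $S_0$ one end of each crossing edge of $H$ that avoids $S_1$.

The numbers of two vertices differ by less than $k^5$, so their difference has at most four prime factors that are at least $k$. The cycle has at most $200k^2$ pairs of vertices, and there are $\Omega(k\log^3k)$ primes between $k$ and $k\log^4k$. For one of these primes, only $O(k/\log^3k)\le\ell$ pairs have equal colours. Put one vertex of each such pair in $S_0$.

Now every crossing edge of $H$ has an end in $S=S_1\cup S_0$. Three consecutive vertices outside $S$ would give two consecutive inner edges, which $H$ does not have. Hence $H$, in either orientation, is a concatenation of links.
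\end{proof}

\subsection{Containers}
Fix $(S,p)$ as in Lemma~\ref{lem:adm}. The argument of this subsection is that of \cite[Section 3]{ALSX} and \cite{KKN}, with links in the place of arcs. Its rank bound comes from \cite{BCKN}.

\begin{lem}\label{lem:cont}
In time $2^{O(k/\log k)}$ we can list sets of oriented edges of $G'$, each of size at most $k\log^{O(1)}k$, such that if an admissible cycle exists then one of the sets contains one.
\end{lem}
\begin{proof}
There are $k^{O(1)}$ links. Give the $i$th link the weight $2^i$. A \emph{fragment} is a set $P$ of $\ell$ links with distinct first vertices and distinct last vertices, whose internal vertices all have distinct colours. Its \emph{signature} records
\begin{itemize}
\item the set $X$ of first vertices and the set $Y$ of last vertices,
\item the set of colours of the internal vertices, and
\item for each clique, how many internal vertices and how many edges of the links lie in it.
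\end{itemize}
The number of signatures is at most
\[
\binom{|S|}{\ell}^{2}\binom{p+2\ell}{2\ell}\binom{k+2\ell}{2\ell}\binom{k+3\ell}{3\ell}=(\log k)^{O(\ell)}.
\]

View $P$ as a bijection from $X$ to $Y$. It \emph{closes} a bijection $\rho:Y\to X$ if $\rho\circ P$ is a cyclic permutation of $X$. Let $\cF$ consist of the fragments that, for some $\rho$, are the lightest fragment of their signature closing $\rho$.

We first bound $|\cF|$. List the members $P_1,P_2,\dots$ of $\cF$ with a given signature by increasing weight, and choose a witness $\rho_i$ for each. The matrix whose $(i,j)$ entry tells whether $P_j$ closes $\rho_i$ is triangular with unit diagonal.

Now label the disjoint union of $X$ and $Y$ with bits, giving one fixed element the label $0$. The number of labelings that are constant on every pair of $P_j$ and on every pair of $\rho_i$ is $2^{h-1}$, where $h$ is the number of cycles of $\rho_i\circ P_j$. So over $GF(2)$ the matrix is a sum of $2^{2\ell-1}$ matrices of rank at most one, one for each labeling. Each signature therefore has at most $2^{2\ell-1}$ members in $\cF$. It follows that $|\cF|\le\Delta^\ell$ for an explicit $\Delta=\log^{O(1)}k$.

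Let $H$ be the lightest admissible cycle. We claim that every set $P$ of $\ell$ links of $H$ belongs to $\cF$. Deleting these links leaves $\ell$ paths from $Y$ to $X$, some of which may be single vertices. They define a bijection $\rho$, and $P$ closes it. Suppose a lighter fragment $P'$ with the same signature closes $\rho$. Replace $P$ by $P'$ in $H$. The vertices in $S$ and the set of colours outside $S$ stay the same, so the result is a single cycle with no repeated vertex. Each clique keeps its numbers of vertices and of edges on the cycle, so the cycle is full. It is admissible and lighter than $H$, a contradiction.

For a set $Z$ of links, let $\cF_Z$ be the family of members of $\cF$ that contain $Z$. For every $Z$ with $|Z|<\ell$ and $\cF_Z\neq\emptyset$, take the links that lie in at least $|\cF_Z|/\Delta$ members of $\cF_Z$, and output their arcs. There are at most $\ell\Delta$ such links, and hence at most $3\ell\Delta$ arcs.

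To see that some output contains $H$, start with $Z=\emptyset$. While some link of $H$ is not taken, add it to $Z$. The family $\cF_Z$ stays nonempty by the claim, and each step divides its size by more than $\Delta$. If $Z$ reached size $\ell$, we would have $|\cF_Z|<1$. So the process stops earlier, at a set $Z$ whose output contains $H$.

There are $k^{O(\ell)}$ fragments, bijections and sets $Z$. Exhaustive search thus takes time $k^{O(\ell)}=2^{O(k/\log k)}$.
\end{proof}

\subsection{Algorithm and Analysis}
The algorithm computes $E'$ and $S_1$. It tries every set $S_0$ of at most $129\ell$ vertices of $G'$ and every prime $p\le k\log^4k$. For each choice it lists the sets of Lemma~\ref{lem:cont} and runs Lemma~\ref{lem:sparse} on each of them. It reports that $G$ is Hamiltonian if any run accepts.

If a run accepts, then $G$ has a full cycle and is Hamiltonian by Lemma~\ref{lem:skel}.I. If $G$ is Hamiltonian, then by Lemmas~\ref{lem:adm} and~\ref{lem:cont} some listed set contains a full cycle with at most $20k$ arcs, and its run accepts.

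Only the computation of $G'$, and of which cliques lie entirely in $G'$, depends on $n$. There are $k^{O(\ell)}=2^{O(k/\log k)}$ runs, each taking time $2^{O(k\log\log k/\sqrt{\log k})}$. This proves the time bound of Theorem~\ref{thm:main}.

\section{Polynomial Space}\label{sec:space}
The family $\cF$ need not be stored. To test whether a fragment belongs to it, loop over all bijections $\rho$ and all competing fragments. To form the output for $Z$, enumerate $\cF_Z$ once, keeping one counter of $O(\ell\log k)$ bits per link. Each output is processed before the next one is formed.

In Lemma~\ref{lem:sparse} the constraints are evaluated on demand by enumeration, and ring elements have $|A|+1$ bits. The algorithm of Theorem~\ref{thm:gas} uses polynomial space. This completes the proof of Theorem~\ref{thm:main}.

\section{When No Partition Is Given}\label{sec:classes}
\begin{proof}[Proof of Theorem~\ref{thm:cvd}]
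Greedily remove the vertices of induced three-vertex paths until none remains. The removed paths are disjoint, and every cluster deletion set meets each of them. So the removed set $R$ has at most $3s$ vertices, and $G-R$ is a disjoint union of cliques.

If $G-R$ has more than $\max(1,|R|)$ components, then $G$ is not Hamiltonian. Otherwise these components and the single vertices of $R$ partition $G$ into at most $\max(1,6s)$ cliques. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
A perfect graph has a partition into $\alpha$ cliques, and one can be found in polynomial time \cite{GLS}.

For a claw-free graph $G$, compute Ryj\'a\v{c}ek's closure \cite{Ryj}. It is obtained in polynomial time by adding edges, it is Hamiltonian exactly when $G$ is, and it is the line graph of some graph $R$. Such an $R$ can be found in polynomial time \cite{Rou}.

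A matching of $R$ is an independent set of the closure, and hence of $G$. So a maximal matching of $R$ has at most $2\alpha$ ends, and these cover all edges of $R$. Assign each edge of $R$ to one such end. This partitions the closure into at most $2\alpha$ cliques, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALSX} Ajaykrishnan E S, D. Lokshtanov, S. Saurabh, J. Xue. After ETH: Directed Hamiltonicity in subexponential time. arXiv:2612.06420, 2026.
\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{Bel} R. Bellman. Dynamic programming treatment of the travelling salesman problem. \emph{J. ACM} 9, 1962.
\bibitem{Bjo} A. Bj\"orklund. Determinant sums for undirected Hamiltonicity. arXiv:1008.0541, 2010.
\bibitem{BCKN} H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.} 243, 2015.
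\bibitem{Cat} P. A. Catlin. A reduction method to find spanning Eulerian subgraphs. \emph{J. Graph Theory} 12, 1988.
\bibitem{CFGKZ} S. Chaplick, F. V. Fomin, P. A. Golovach, D. Knop, P. Zeman. Kernelization of graph Hamiltonicity: proper $H$-graphs. \emph{SIAM J. Discrete Math.} 35, 2021.
\bibitem{Ant} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem{DK} M. Doucha, J. Kratochv\'il. Cluster vertex deletion: a parameterization between vertex cover and clique-width. \emph{MFCS}, 2012.
\bibitem{Edm} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, 1970.
\bibitem{FGSS} F. V. Fomin, P. A. Golovach, D. Sagunov, K. Simonov. Hamiltonicity, path cover, and independence number: an FPT perspective. Preprint, 2024.
\bibitem{Gas} S. Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
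\bibitem{GJ} I. P. Goulden, D. M. Jackson. The enumeration of directed closed Euler trails and directed Hamiltonian circuits by Lagrangian methods. \emph{European J. Combin.} 2, 1981.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. Polynomial algorithms for perfect graphs. \emph{Ann. Discrete Math.} 21, 1984.
\bibitem{HK} M. Held, R. M. Karp. A dynamic programming approach to sequencing problems. \emph{J. SIAM} 10, 1962.
\bibitem{IK} H. Ito, M. Kadoshita. Tractability and intractability of problems on unit disk graphs parameterized by domain area. \emph{ISORA}, 2010.
\bibitem{Jae} F. Jaeger. A note on sub-Eulerian graphs. \emph{J. Graph Theory} 3, 1979.
\bibitem{KK} T. Koana, S. Kumabe. Breaking the $2^n$ barrier for directed Hamiltonicity. arXiv:2609.39062, 2026.
\bibitem{KKN} T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
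\bibitem{LMMU} M. Lampis, K. Makino, V. Mitsou, Y. Uno. Parameterized edge Hamiltonicity. \emph{Discrete Appl. Math.} 248, 2018.
\bibitem{NW} C. St. J. A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.} 39, 1964.
\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
\bibitem{Rou} N. D. Roussopoulos. A $\max\{m,n\}$ algorithm for determining the graph $H$ from its line graph $G$. \emph{Inform. Process. Lett.} 2, 1973.
\bibitem{Ryj} Z. Ryj\'a\v{c}ek. On a closure concept in claw-free graphs. \emph{J. Combin. Theory Ser. B} 70, 1997.
\end{thebibliography}

\end{document}
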